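# Recurrences protected from phonon scattering in an isolated quantum many-body system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two one-dimensional superfluids in a box periodically regain their phase coherence, but interactions between phonons damp these recurrences. We show that a suitable initial state removes the leading damping mechanism exactly. If the relative phase is locked and the total density is squeezed by a matching amount, all resonant three-phonon amplitudes cancel between the two gases, at any effective temperature. Apart from thermal equilibrium, no other state in the Gaussian class created by uniform quenches has this property. For two Lieb–Liniger gases of $N$ atoms each, at any repulsion, we prove that the corresponding many-body wave function recurs for a number of periods of order $N^2$. With the conventional preparation, damping sets in after order $N$ periods.

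---

A closed system with a discrete spectrum eventually returns close to its initial state [1]. For many interacting particles this rarely has practical consequences, because the waiting time is generically doubly exponential in the system size [2]. Revivals were therefore first seen with one or a few atoms [3].

Low-energy field theory offers a shortcut, since equally spaced phonon frequencies rephase after one sound-crossing time [4]. Rauer *et al.* [5] used this to observe recurrences of long-range order in two superfluids containing thousands of atoms. Their result concerns a correlation function rather than the quantum state, and in most cases only two recurrences were visible. Simulations pointed to phonon–phonon interactions as the cause of the damping. This obstacle appears to be built into the method: the equal spacing that produces the recurrences also makes every process $j,l\leftrightarrow j+l$ resonant.

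Later work characterized this relaxation in experiment [6] and theory [7]. In particular, Bouchoule *et al.* [7] showed that Gaussian phonon states of the Lieb–Liniger gas generally relax, with thermal states as an exception. Recurrences of the full Lieb–Liniger wave function have been found numerically, and perturbatively at weak or strong coupling, but at finite coupling these results are limited to small systems [8].

Here we keep the box, the two uncoupled gases and the observable of Ref. [5], and change only the initial state. The cancellation we use is an instance of the rainbow-scar mechanism [9], in which a spectral reflection produces special eigenstates of two copies of a system. We show that the three-phonon interaction has such a reflection and that the resulting state is phase locked. We then bound the corrections in the microscopic gas, where the reflection is only approximate. The scars known for a single chiral nonlinear Luttinger liquid [10] are different states.

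We set $\hbar=k_B=1$. Let $b_{\sigma j}$ annihilate a phonon in mode $j\ge1$ of gas $\sigma=1,2$, in a box of length $L$. Including the first correction to the Luttinger liquid, the resonant Hamiltonian is (see Supplementary Materials, SM)

$$
H_{\rm eff}=\omega M+\eta W,\qquad M=\sum_{\sigma,j}j\,b^\dagger_{\sigma j}b_{\sigma j},
$$
$$
W=\frac12\sum_{\sigma,j,l}\sqrt{jl(j+l)}\,\big(b^\dagger_{\sigma j}b^\dagger_{\sigma l}b_{\sigma,j+l}+{\rm H.c.}\big).
\tag{1}
$$

Here $\omega=\pi c/L$ and $\eta=\pi^2/(m^*L^2)$, with speed of sound $c$ and effective mass $m^*$ [11]. The first term produces recurrences at multiples of $t_{\rm rec}=\pi/\omega$. At fixed density and coupling $\eta t_{\rm rec}\propto1/N$, so the second term becomes important after order $N$ recurrences, and sooner if many modes are populated.

Consider the paired state

$$
|D\rangle\propto\exp\Big(-\sum_{j\ge1}s^j\,b^\dagger_{1j}b^\dagger_{2j}\Big)|0\rangle,
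\qquad s=e^{-1/(2\vartheta)} .
\tag{2}
$$

Each gas alone is thermal at temperature $T=\vartheta\omega$, so $\vartheta$ counts the populated modes. Jointly, the gases have a squeezed relative phase and a squeezed total density. Our first result is that, for every $T$,

$$
W|D\rangle=0,\qquad e^{-iH_{\rm eff}t_{\rm rec}}|D\rangle=|D\rangle .
\tag{3}
$$

In a classical picture, every crest in one gas is matched by a trough running the opposite way in the other. Both waves steepen, but they steepen in step, and the two velocity fields agree again after each period.

The phase correlation function $C=\langle\cos[\varphi(z)-\varphi(z')]\rangle$ is then exactly periodic under $H_{\rm eff}$. Halfway between recurrences it decays exponentially with distance. At the $\ell$-th recurrence, for imaging resolution $d$,

$$
C(z,z',\ell t_{\rm rec})=C(z,z',0)\ \ge\ \exp\Big(-\frac{\sqrt\pi\,c}{2KTd}\Big),
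\tag{4}
$$

where $K$ is the Luttinger parameter. This bound is independent of $\ell$, of the distance and of $L$. The recurrence height, which fell rapidly with temperature in Ref. [5], equals one.

The choice (2) is forced. Uniform quenches of the Luttinger liquid create Gaussian states with zero mean and no correlations between different $j$. We prove that such a state, pure or mixed, commutes with $W$ in only two cases. Either it is a product of two thermal states, which has no dynamics, or it is a state (2) up to free evolution. In particular, locking the relative phase is not enough. When the common modes are left thermal, as in the idealized protocol of Ref. [5], the variance of each locked phase mode initially grows as $(\eta t)^2$, with a coefficient given in the SM.

To go beyond the effective theory we turn to the Lieb–Liniger gas with hard walls [12], at dimensionless coupling $\gamma>0$. Its eigenstates are labeled by Young diagrams $\lambda$. Let $|\lambda|$ be the number of boxes, $\chi(\lambda)$ the sum over boxes of column index minus row index, and $h(\lambda)$ the sum of squared hook lengths. Now let $\omega$ be the exact excitation gap, with $t_{\rm rec}=\pi/\omega$ as before. We prove that there is a number $\eta$, independent of $\lambda$, such that for all $|\lambda|\le N$

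$$
\big|E_\lambda-E_0-\omega|\lambda|-\eta\chi(\lambda)\big|\;t_{\rm rec}\le\frac{B\,h(\lambda)}{N^2},
\qquad B=\frac{2\pi}{\gamma}\Big(1+\frac7\gamma\Big)^5 .
\tag{5}
$$

Transposing a diagram, $\lambda\to\lambda'$, reverses the sign of $\chi$. The microscopic form of (2) pairs each eigenstate of one gas with its transpose in the other,

$$
|D_N\rangle\propto\sum_{|\lambda|\le N}(-s)^{|\lambda|}\,|\lambda\rangle_1|\lambda'\rangle_2 ,
\tag{6}
$$

so the terms $\eta\chi$ cancel. For $1\le\vartheta\le\sqrt N/2$, evolution with the full Hamiltonian $H$ of both gases gives

$$
\big|\langle D_N|e^{-iH\ell t_{\rm rec}}|D_N\rangle\big|\ \ge\ 1-32B\,\frac{\ell\,\vartheta^4}{N^2}.
\tag{7}
$$

This inequality involves no expansion in the coupling and no large-$N$ limit. The wave function, and hence every bounded observable, recurs as long as $\ell\ll N^2/(B\vartheta^4)$. The number of populated modes may grow with $N$, and for $1\ll\vartheta\ll\sqrt N$ the state halfway between recurrences is almost orthogonal to the initial one. For hard-core bosons $B=0$, and the recurrences continue indefinitely.

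Equations (5) and (7) are rigorous. Identifying (6) with the phase-locked state (2) at finite $\gamma$ uses the standard correspondence between phonons and Bethe states [7,11], which we do not reprove. We also assume an ideal box and fixed atom numbers. The experiment [5] worked at weak coupling, with $T$ comparable to the interaction energy. There phonon dispersion matters as well, and $B$ is too large for (7) to be useful. Colder and more strongly interacting gases are the natural setting.

In a two-component gas, modulating the intercomponent interaction at the frequencies $2j\omega$ resonantly drives the pair operators in (2). A practical preparation sequence remains to be designed. With the leading nonlinearity canceled, the residual decay of the recurrences would then probe the weaker processes that it normally hides, such as four-phonon scattering and broken integrability.

## References

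1. H. Poincaré, Acta Math. **13**, 1 (1890); P. Bocchieri and A. Loinger, Phys. Rev. **107**, 337 (1957).
2. M. Kotowski and M. Oszmaniec, arXiv:2601.10409; W. Lee, S. Pilatowsky-Cameo, and S. Choi, arXiv:2609.26885.
3. G. Rempe, H. Walther, and N. Klein, Phys. Rev. Lett. **58**, 353 (1987); M. Greiner *et al.*, Nature **419**, 51 (2002).
4. R. Geiger *et al.*, New J. Phys. **16**, 053034 (2014); J. Cardy, Phys. Rev. Lett. **112**, 220401 (2014).
5. B. Rauer, S. Erne, T. Schweigler, F. Cataldini, M. Tajik, and J. Schmiedmayer, Science **360**, 307 (2018); arXiv:1705.08231.
6. F. Cataldini *et al.*, Phys. Rev. X **12**, 041032 (2022); *Damping of phonons in one-dimensional quantum fluids*, arXiv:2511.13681.
7. I. Bouchoule, J. Dubail, L. Dubois, and D. M. Gangardt, Phys. Rev. Lett. **130**, 140401 (2023).
8. E. Kaminishi, J. Sato, and T. Deguchi, J. Phys. Soc. Jpn. **84**, 064002 (2015); E. Kaminishi and T. Mori, arXiv:1811.11995.
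9. C. M. Langlett *et al.*, arXiv:2107.03416; J. Wildeboer *et al.*, arXiv:2209.05527.
10. F. Schindler, N. Regnault, and B. A. Bernevig, Phys. Rev. B **105**, 035146 (2022); I. Martin and K. A. Matveev, arXiv:2109.06220.
11. A. V. Rozhkov, Eur. Phys. J. B **47**, 193 (2005); A. Imambekov, T. L. Schmidt, and L. I. Glazman, Rev. Mod. Phys. **84**, 1253 (2012).
12. E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963); M. Gaudin, Phys. Rev. A **4**, 386 (1971).
13. J. F. van Diejen and E. Emsiz, arXiv:1602.02152. For Dirichlet walls see *On-shell Bethe Ansatz scalar products in open quantum particle models and hyperoctahedral Hall–Littlewood polynomials*, arXiv:2612.35938.
14. C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).
15. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995), Secs. I.1 and I.4.
16. C. Bessenrodt, Ann. Comb. **2**, 103 (1998).
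17. I. P. Goulden, Trans. Amer. Math. Soc. **344**, 421 (1994).

---

# Supplementary Materials

## I. Theoretical description

### A. Low-energy effective theory

We first recall how Eq. (1) arises [11]. A single gas with mean density $n_{\rm 1D}=N/L$ and ground-state energy density $\varepsilon(n)$ has the hydrodynamic Hamiltonian

$$
\int_0^L dz\,\Big[\frac{n_{\rm 1D}+\delta\rho}{2m}(\partial_z\theta)^2+\varepsilon(n_{\rm 1D}+\delta\rho)\Big].
$$

Put $x=\pi z/L$, $K=\pi n_{\rm 1D}/(mc)$, $a_j=\sqrt j\,b_j$, $a_{-j}=a_j^\dagger$ and $a_0=0$. Then $[a_j,a_l]=j\,\delta_{j+l,0}$. In terms of $F(x)=\sum_ja_je^{ijx}$, the mode expansion with no current through the walls is

$$
\delta\rho=\frac{\sqrt K}{2L}\,[F(x)+F(-x)],\qquad
\partial_z\theta=\frac{\pi}{2L\sqrt K}\,[F(x)-F(-x)].
\tag{S1}
$$

The quadratic terms give $\omega M$. The cubic terms are of order $L^{-2}$. Those mixing $F(x)$ with $F(-x)$ change $M$, so they affect energies only in second order, at $L^{-3}$. The remaining terms are proportional to

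$$
\frac1{12\pi}\int_0^{2\pi}\!:\!F^3\!:dx=\frac12\sum_{j,l\ge1}\big(a_{-j}a_{-l}a_{j+l}+a_{-j-l}a_ja_l\big).
\tag{S2}
$$

Their coefficient is $\eta=\pi^2/(m^*L^2)$, where

$$
\frac1{m^*}=\frac{3}{4m\sqrt K}+\frac{K^{3/2}\varepsilon'''}{4\pi^2}.
$$

Wall terms such as $\delta\rho(0)^2$ have a resonant part proportional to $M$ and only shift $\omega$. Dispersion and quartic terms start at $L^{-3}$. Adding the two gases gives Eq. (1), with $W=W_1+W_2$ and $[M,W]=0$.

### B. Initial state and cancellation of phonon scattering

The state (2) satisfies, for $j\ge1$,

$$
a_{1,j}|D\rangle=-s^ja_{2,-j}|D\rangle,\qquad a_{2,j}|D\rangle=-s^ja_{1,-j}|D\rangle .
$$

Inserting the first relation into (S2) gives

$$
W_1|D\rangle=\frac12\sum_{j,l\ge1}s^{j+l}\big(a_{1,-j-l}\,a_{2,-j}\,a_{2,-l}-a_{1,-j}\,a_{1,-l}\,a_{2,-j-l}\big)|D\rangle .
$$

The operator on the right changes sign under $1\leftrightarrow2$. Hence $W_2|D\rangle=-W_1|D\rangle$. Evolution under $H_{\rm eff}$ therefore only replaces $s$ by $se^{-2i\omega t}$, which proves Eq. (3).

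The cancellation also limits the effect of any further resonant term $R$, meaning $[R,M]=0$. At $t=\ell t_{\rm rec}$ the factor $e^{-i\omega Mt}$ leaves $|D\rangle$ unchanged, and $\eta W+R$ has the same variance in $|D\rangle$ as $R$. From $\cos u\ge1-u^2/2$,

$$
|\langle D|e^{-i(H_{\rm eff}+R)t}|D\rangle|^2\ge1-t^2\,{\rm Var}_D(R).
$$

This bound does not contain $\eta$ and does not require integrability.

### C. Phase correlation functions

Introduce common and relative modes $a^{c,r}_j=(a_{1,j}\pm a_{2,j})/\sqrt2$, and let $P_j=-i(a^r_j-a^r_{-j})$. The relative phase is, up to a constant,

$$
\varphi(z)=\sqrt{2/K}\,\sum_{j\ge1}P_j\,\frac{\cos jx}{j}.
$$

Since $b^\dagger_{1j}b^\dagger_{2j}=\tfrac12[(b_j^{c\dagger})^2-(b_j^{r\dagger})^2]$, the state (2) is a product of oppositely squeezed vacua. The variances of the relative phase and of the common density are both reduced by the factor $(1-s^j)/(1+s^j)=\tanh(j/4\vartheta)$. Thus $V_j=\langle P_j^2\rangle$ evolves as

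$$
V_j(t)=j\Big[\tanh\frac{j}{4\vartheta}\,\cos^2 j\omega t+\coth\frac{j}{4\vartheta}\,\sin^2 j\omega t\Big].
$$

As in Ref. [5], we model the imaging by convolving $\varphi$ with a Gaussian of width $d$. The state stays Gaussian, so

$$
C(z,z',t)=\exp\Big[-\frac1K\sum_{j\ge1}e^{-(j\pi d/L)^2}\,\frac{(\cos jx-\cos jx')^2}{j^2}\,V_j(t)\Big].
\tag{S3}
$$

At a recurrence $V_j\le j^2/(4\vartheta)$. Together with $\sum_{j\ge1}e^{-(j\pi d/L)^2}\le L/(2\sqrt\pi d)$, this bounds the magnitude of the exponent by $L/(2\sqrt\pi K\vartheta d)$. That is Eq. (4).

At $t=t_{\rm rec}/2$ and for $j\ll\vartheta$, one has $V_j\simeq2\vartheta[1-(-1)^j]$. For two points in the same half of the box, Parseval's identity gives

$$
\sum_{j\ge1}[1-(-1)^j]\frac{(\cos jx-\cos jx')^2}{j^2}=\frac\pi2|x-x'|.
$$

At distances much larger than $d$ and $c/T$ we therefore obtain the thermal decay $\ln C\simeq-mT|z-z'|/n_{\rm 1D}$.

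### D. Uniqueness of the protected state

Represent a density matrix $\rho$ by its coherent-state kernel

$$
\Phi(p)=\langle0|\,e^{\sum_j(p_{1j}a_{1,j}+p_{2j}a_{2,j})/j}\;\rho\;e^{-\sum_j(p_{3j}a_{1,-j}+p_{4j}a_{2,-j})/j}\,|0\rangle .
$$

Because $W$ is cubic, the minus sign in the second exponent turns $[W,\rho]=0$ into

$$
\sum_{\sigma=1}^4\sum_{j,l\ge1}\Big[(j+l)\,p_{\sigma j}p_{\sigma l}\frac{\partial}{\partial p_{\sigma,j+l}}+jl\,p_{\sigma,j+l}\frac{\partial^2}{\partial p_{\sigma j}\partial p_{\sigma l}}\Big]\Phi=0 .
$$

A Gaussian state with zero mean and no correlations between different $j$ has $\Phi=\Phi(0)\exp[-\sum_jp_j^{\mathsf T}X_jp_j/(2j)]$, with complex symmetric $4\times4$ matrices $X_j$. The condition becomes

$$
\sum_{\sigma,j,l}\Big[p_{\sigma,j+l}(X_jp_j)_\sigma(X_lp_l)_\sigma-p_{\sigma j}p_{\sigma l}(X_{j+l}p_{j+l})_\sigma\Big]=\sum_{\sigma,j}j\,(X_j)_{\sigma\sigma}\,p_{\sigma,2j}.
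$$

Comparing linear and cubic coefficients gives

$$
(X_j)_{\sigma\sigma}=0,\qquad (X_j)_{\sigma\alpha}(X_l)_{\sigma\beta}=\delta_{\alpha\beta}\,(X_{j+l})_{\sigma\alpha}.
\tag{S4}
$$

Taking $\alpha\ne\beta$ shows that each row of $X\equiv X_1$ has at most one nonzero entry. Taking $\alpha=\beta$ gives $(X_j)_{\sigma\alpha}=(X_{\sigma\alpha})^j$.

The block $X_{\sigma,\sigma'+2}=\langle0|a_{\sigma,1}\,\rho\,a_{\sigma',-1}|0\rangle/\Phi(0)$, with $\sigma,\sigma'\in\{1,2\}$, is positive semidefinite. If $X_{14}$ were nonzero, then $X_{13}$ would vanish, contradicting positivity. Hence $X_{14}=X_{23}=0$. Hermiticity also gives $X_{34}=X_{12}^*$.

If $X_{12}=0$, then $\Phi$ is the kernel of the thermal product state $\rho\propto X_{13}^{M_1}X_{24}^{M_2}$, where $M_\sigma$ is the part of $M$ belonging to gas $\sigma$. Otherwise $X_{13}=X_{24}=0$, and $\rho=|D\rangle\langle D|$ with $s=X_{12}$. The phase of $s$ amounts to free evolution. This proves the classification.

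### E. Damping with thermal common modes

The idealized state of Ref. [5] has independent Gaussian modes. The common modes are thermal, with occupations $n_l^c$. The relative modes are squeezed, with occupations $n^r_l$ and real $\langle(a_j^r)^2\rangle=(U_j-V_j)/4>0$, where $U_j=\langle(a^r_j+a^r_{-j})^2\rangle$. We assume that the occupations decay rapidly with $l$, and extend them evenly to negative $l$.

At recurrence times only $\tau=\eta t$ matters. Denoting $\tau$-derivatives by dots, (S2) gives, for each gas,

$$
\dot a_j=-\frac{ij}2\sum_l a_la_{j-l},\qquad
\ddot a_j=-j^2\Big[\frac13\sum_{l_1+l_2+l_3=j}\!\!:\!a_{l_1}a_{l_2}a_{l_3}\!:+\frac{j^2-1}{12}\,a_j\Big].
$$

The last coefficient comes from normal ordering and is fixed by $\|Wa_{-j}|0\rangle\|^2=j^2(j^3-j)/12$.

The first equation yields $\dot P_j=-(j/\sqrt2)\sum_l(a^c_la^r_{j-l}+{\rm H.c.})$. Wick's theorem then gives

$$
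\langle\dot P_j^2\rangle=j^2\sum_{l\ne0,j}\Big[|l(j-l)|\big(n^c_l+\tfrac12\big)\big(n^r_{j-l}+\tfrac12\big)+\tfrac14\,l(j-l)\Big].
$$

In the second equation, the contractions that correlate with $P_j$ replace the cubic term by $\langle M\rangle a_j+\tfrac18(U_j-V_j)a_{-j}$. Therefore

$$
\tfrac12\langle\{P_j,\ddot P_j\}\rangle=-j^2V_j\Big[\Lambda_j-\frac{U_j-V_j}8\Big],
\qquad \Lambda_j=\langle M\rangle+\frac{j^2-1}{12}.
$$

Odd moments vanish, so $V_j(\tau)=V_j+j^2\tau^2\,\Gamma_j+o(\tau^2)$, with

$$
\Gamma_j=\sum_{l\neq0,j}|l(j-l)|\,n^c_l\,n^r_{j-l}+(\bar l_j-V_j)\Lambda_j+\frac{V_j(U_j-V_j)}8,
\tag{S5}
$$
$$
\bar l_j\,\Lambda_j\equiv\sum_{l\ge1}l\max(j,l)\,(n^c_l+n^r_l)+\frac{j^3-j}{12}.
$$

The weighted mean $\bar l_j$ is at least the vacuum variance $j$. For thermal populations and $j\ll\vartheta$, it is comparable to the unlocked variance $2\vartheta$. Every mode locked to $V_j\le\bar l_j$ therefore has $\Gamma_j>0$, even if the common modes are in their ground state. Since $\eta t_{\rm rec}=(m/m^*)K/N$, its recurrences deteriorate after order $N$ periods.

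## II. Microscopic description

### A. Bethe equations

In this section $2m=1$ and $N\ge2$. Each gas has the Hamiltonian $-\sum_a\partial_{z_a}^2+2\kappa\sum_{a<b}\delta(z_a-z_b)$ with Dirichlet walls, and $\gamma=\kappa/n_{\rm 1D}$.

We use the following known result [12,13]. Sets of $N$ distinct positive integers $I_a$ label orthonormal eigenstates with energies $E=\sum_ak_a^2$, where

$$
y_a\equiv k_0I_a=k_a+\frac1L\sum_{b\ne a}\Big[\arctan\frac{k_a-k_b}\kappa+\arctan\frac{k_a+k_b}\kappa\Big],\qquad k_0=\frac\pi L .
\tag{S6}
$$

The diagram with row lengths $\lambda_a$ corresponds to $I_a=N+1-a+\lambda_a$.

Following Yang and Yang [14], write (S6) as $y=\nabla S(k)$ with

$$
S(k)=\tfrac12|k|^2+\frac1L\sum_\alpha\Theta(\alpha\cdot k),\qquad\Theta'(u)=\arctan(u/\kappa).
$$

Here $\alpha$ runs over the vectors $e_a\pm e_b$ with $a<b$. We have

$$
0<\Theta''\le\kappa^{-1},\qquad|\Theta'''|\le\kappa^{-2},\qquad|\Theta''''|\le2\kappa^{-3}.
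$$

Since $S$ is strongly convex, $k(y)$ is smooth for all real $y$. The energy $E(y)=|k(y)|^2$ is thus a smooth symmetric function. We work in the cube $0\le y_a\le2\pi n_{\rm 1D}$, which contains all states with $|\lambda|\le N$.

### B. Bounds on the derivatives of the energy

Put $\zeta=1+2/\gamma$. Each bracket in (S6) equals $\Theta'(k_b+k_a)-\Theta'(k_b-k_a)$. It has the sign of $k_a$ and modulus at most $2|k_a|/\kappa$. Hence

$$
y_a/\zeta\le k_a\le y_a .
$$

The Hessian $G$ of $S$ has off-diagonal entries $G_{ab}=[\Theta''(k_a+k_b)-\Theta''(k_a-k_b)]/L$ and satisfies

$$
1\le G_{aa}\le\zeta,\qquad-\frac1{\gamma N}\le G_{ab}\le0,\qquad G_{aa}-\sum_{b\ne a}|G_{ab}|\ge1 .
$$

By diagonal dominance, $G^{-1}$ has $\ell^1$ operator norm at most one. Its Neumann series about the diagonal shows that its entries are nonnegative.

The vector $u^a=\partial_ak=G^{-1}e_a$ therefore has $\|u^a\|_1\le1$. The individual rows of $Gu^a=e_a$ give $u^a_a\ge1/\zeta$ and $0\le u^a_i\le1/(\gamma N)$ for $i\ne a$. It follows that

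$$
\partial_aE=2k\cdot u^a\ge\frac{2y_a}{\zeta^2},\qquad 0\le u^a\cdot u^b\le\frac2{\gamma N}\quad(a\ne b).
\tag{S7}
$$

Differentiating $y=\nabla S(k)$ further,

$$
\partial_a\partial_bk=-\frac{G^{-1}}L\sum_\alpha\Theta'''\,(\alpha\cdot u^a)(\alpha\cdot u^b)\,\alpha,
$$
$$
\partial_a^3k=-\frac{G^{-1}}L\sum_\alpha\big[3\Theta'''\,(\alpha\cdot u^a)(\alpha\cdot\partial_a^2k)+\Theta''''\,(\alpha\cdot u^a)^3\big]\alpha ,
$$

where the derivatives of $\Theta$ are evaluated at $\alpha\cdot k$.

We estimate these sums using $\|\alpha\|_1=2$, $|\alpha\cdot u^a|\le1$, and $\sum_\alpha|\alpha\cdot v|\le2N\|v\|_1$ for any vector $v$. For $a\ne b$, (S7) gives the stronger estimate

$$
\sum_\alpha|\alpha\cdot u^a||\alpha\cdot u^b|\le2\sum_{i<i'}(u^a_i+u^a_{i'})(u^b_i+u^b_{i'})\le2(N\,u^a\cdot u^b+1)\le2\zeta .
$$

Consequently

$$
\|\partial_a\partial_bk\|_1\le\frac{4\zeta}{L\kappa^2}\ \ (a\ne b),\qquad
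\|\partial_a^2k\|_1\le\frac{4n_{\rm 1D}}{\kappa^2},\qquad
\|\partial_a^3k\|_1\le\frac{48n_{\rm 1D}^2}{\kappa^4}+\frac{8n_{\rm 1D}}{\kappa^3}.
$$

Now use $\partial_a\partial_bE=2u^a\cdot u^b+2k\cdot\partial_a\partial_bk$ and $\partial_a^3E=6u^a\cdot\partial_a^2k+2k\cdot\partial_a^3k$, together with $k_i\le2\pi n_{\rm 1D}$. With $A=(4/\gamma)(1+7/\gamma)^3$ we obtain

$$
|\partial_a\partial_bE|\le\frac1N\Big(\frac4\gamma+\frac{16\pi\zeta}{\gamma^2}\Big)\le\frac AN\qquad(a\ne b),
\tag{S8}
$$
$$
\frac{k_0}2\,|\partial_a^3E|\le\frac1N\Big(\frac{12\pi}{\gamma^2}+\frac{16\pi^2}{\gamma^3}+\frac{96\pi^2}{\gamma^4}\Big)\le\frac AN .
\tag{S9}
$$

### C. Excitation spectrum

Fix $N-1$ quantum numbers at $1,\dots,N-1$. For real $|\nu|\le N-1$, let $\Delta(\nu)$ be the change in $E$ when the remaining one moves from $N+\nu$ to $N+\nu+1$. Define $\omega=\Delta(0)$, which is the exact gap, and $\eta=\Delta'(0)$. Equation (S7), and Taylor's theorem with (S9), give

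$$
\omega\ge\frac{2Nk_0^2}{\zeta^2},\qquad|\Delta(\nu)-\omega-\eta\nu|\le\frac{Ak_0^2}N\,\nu^2 .
\tag{S10}
$$

Build the diagram $\lambda$ one box at a time. Suppose $q$ boxes are present and the next box has column index minus row index equal to $\nu$. Adding it moves one quantum number from $N+\nu$ to $N+\nu+1$.

The other $N-1$ numbers are distinct positive integers. Once sorted, they are at least $1,\dots,N-1$ respectively. Their $\ell^1$ distance from these values is therefore the difference of the two sums, which is $q-\nu$. By (S8), the energy cost of this box differs from $\Delta(\nu)$ by at most $Ak_0^2(q-\nu)/N$.

Since $|\nu|\le q$, the sum of $q-\nu$ over all boxes is at most $|\lambda|^2$. Combining this with (S10),

$$
|E_\lambda-E_0-\omega|\lambda|-\eta\chi(\lambda)|\le\frac{Ak_0^2}N\Big(|\lambda|^2+\sum_{\rm boxes}\nu^2\Big)=\frac{Ak_0^2}N\,h(\lambda).
$$

The last equality is a classical identity for hook lengths [15]. Multiplying by $t_{\rm rec}\le\pi\zeta^2/(2Nk_0^2)$ and using $\pi\zeta^2A/2\le B$ proves Eq. (5).

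### D. Recurrence of the many-body state

Transposition preserves $|\lambda|$ and $h(\lambda)$ and reverses $\chi(\lambda)$. By Eq. (5), the excitation energy of $|\lambda\rangle|\lambda'\rangle$ differs from $2\omega|\lambda|$ by at most $2Bh(\lambda)/(N^2t_{\rm rec})$. Using $|e^{iu}-1|\le|u|$, we find for every $t\geq 0$

$$
\Big|\langle D_N|e^{-i(H-2E_0)t}|D_N\rangle-\big\langle e^{-2i\omega t|\lambda|}\big\rangle_N\Big|\le\frac{2B\langle h\rangle_N}{N^2}\,\frac t{t_{\rm rec}} .
\tag{S11}
$$

Here $\langle\cdot\rangle_N$ is the average with weights $e^{-|\lambda|/\vartheta}$, restricted to $|\lambda|\le N$.

Without this restriction, the mean number of hooks of length $j$ is $j/(e^{j/\vartheta}-1)$ [16]. The sum of a unimodal function is at most its integral plus its maximum. For $\vartheta\ge1$ this gives

$$
\langle h\rangle=\sum_{j\ge1}\frac{j^3}{e^{j/\vartheta}-1}\le\frac{\pi^4}{15}\vartheta^4+1.43\,\vartheta^3\le8\vartheta^4 .
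$$

Likewise $\langle|\lambda|\rangle=\sum_j j/(e^{j/\vartheta}-1)\le\pi^2\vartheta^2/6$, because the summand decreases. For $\vartheta\le\sqrt N/2$, Markov's inequality shows that the restriction retains at least half of the weight. Thus $\langle h\rangle_N\le16\vartheta^4$. At $t=\ell t_{\rm rec}$ the second term on the left of (S11) equals one, which proves Eq. (7).

Halfway between recurrences that term is

$$
\big\langle(-1)^{|\lambda|}\big\rangle_N=\prod_{j\ \rm odd}\tanh\frac j{2\vartheta}+O(\vartheta^2/N).
$$

The logarithm of the product is asymptotic to $-\pi^2\vartheta/8$. For $1\ll\vartheta\ll\sqrt N$, the state therefore becomes almost orthogonal to the initial one before each of these returns.

### E. Relation to the phonon description

Identify $a_{-j}$ with the $j$-th power sum of the theory of symmetric functions. The Schur functions then form an orthonormal phonon basis $|\lambda\rangle$. The operator (S2) becomes the cut-and-join operator, which is diagonal in this basis with eigenvalue $\chi(\lambda)$ [17]. The spectrum of Eq. (1) thus has precisely the form proved in Eq. (5). Moreover, the dual Cauchy identity [15] reads

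$$
\exp\Big(-\sum_{j\ge1}\frac{s^j}{j}\,a_{1,-j}\,a_{2,-j}\Big)|0\rangle=\sum_\lambda(-s)^{|\lambda|}|\lambda\rangle_1|\lambda'\rangle_2 .
$$

This is the untruncated form of Eq. (6).

The standard correspondence of nonlinear Luttinger-liquid theory [11] identifies these basis states with the low-lying Bethe states as $N\to\infty$. It states that $a_{-j}$ acts as $\sum_If^\dagger_{I+j}f_I$, where the fermion operator $f_I^\dagger$ adds the quantum number $I$, and that $\omega\simeq\pi c/L$ and $\eta\simeq\pi^2/(m^*L^2)$. For a ring, Ref. [7] obtains this action from form factors. For hard-core bosons in a box it follows directly from the mapping to free fermions.

We use this correspondence to interpret $|D_N\rangle$ as the phase-locked state (2) and to compare it with the protocol of Sec. I E. The proofs of Eqs. (5) and (7) do not depend on it.
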